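\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cohom}{Cohom}
\DeclareMathOperator{\Cotor}{Cotor}
\newcommand{\ot}{\otimes}
\newcommand{\oc}{\mathbin{\square}}
\newcommand{\bu}{\bullet}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Adi}{A^{\#}}
\newcommand{\Dg}{D_{\infty/2}}
\newcommand{\Df}{D^{f}_{\infty/2}}
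\newcommand{\lsim}{\cS\text{-}\mathrm{simod}}
\newcommand{\rsim}{\mathrm{simod}\text{-}\cS}
\newcommand{\sic}{\cS\text{-}\mathrm{sicntr}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\begin{document}
\title[Semi-infinite cohomology of semialgebras]{On semi-infinite cohomology
of semialgebras as morphisms through a category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov and Positselski expressed the semi-infinite cohomology of a finite
dimensional graded algebra with a triangular decomposition as morphisms through
a common subcategory of two derived categories. We prove such a formula for
semialgebras over coalgebras, with no grading, no complementary subalgebra and no
finiteness conditions. This covers affine and Virasoro Lie algebras. For
nonpositively graded semialgebras with cosemisimple weight zero coalgebra, the
subcategory generated by Verma modules suffices. For finite dimensional algebras
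we determine exactly when finite dimensional modules suffice.
\end{abstract}
\maketitle

\section{Introduction}

Semi-infinite cohomology first appeared in B.~Feigin's work on Kac--Moody and
Virasoro Lie algebras \cite{F}. It was interpreted as a two-sided derived functor
by A.~Voronov \cite{V}, carried over to graded associative algebras by
S.~Arkhipov \cite{Ar1}, \cite{Ar2} (see also \cite{Se}), and defined for
semialgebras by L.~Positselski \cite{P1}. These definitions rely on unbounded
complexes of a special kind.

R.~Bezrukavnikov and L.~Positselski \cite{BP}, extending \cite{Be}, found a
description in terms of ordinary derived categories. They consider a finite
dimensional graded algebra $A=N\ot_KB$, where the subalgebras $N$ and $B$ are
graded by nonnegative and nonpositive integers, and $K=N_0$ is semisimple. Under an
injectivity assumption there is a second algebra $\Adi$, and the finite dimensional
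$N$-injective $\Adi$-modules and $N$-projective $A$-modules generate equivalent
subcategories of $D^b(\Adi\md)$ and $D^b(A\md)$. If $\B$ denotes this common
subcategory, then \cite[Theorem 1]{BP} reads
\begin{equation}\label{eq}
\Ext^{\infty/2+i}(X,Y)\cong\Hom^{\B}(X,Y[i]).
\end{equation}
The right hand side is the space of ``morphisms through $\B$'', that is, of
classes of pairs of arrows $X\to Z$, $Z\to Y[i]$ with $Z\in\B$.
The authors of \cite{BP} express the hope that their approach extends to settings
such as affine Lie algebras. They also observe that for ungraded algebras the right
hand side of \eqref{eq} can differ from the cohomology defined in \cite{P1}.

Our purpose is to free \eqref{eq} from its hypotheses. We replace $N$ by an
arbitrary coalgebra $\cC$, and $A$ by an arbitrary semialgebra $\cS$ which is
injective over $\cC$ on both sides. Let $\Dg$ be the triangulated category
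generated by all the $\cC$-injective semimodules. We show that \eqref{eq} holds
with $\B=\Dg$ for every bounded below complex of semimodules $X$ and every
bounded above complex of semicontramodules $Y$ (Theorem \ref{main}).
Neither boundedness condition can be dropped. A companion formula expresses
semi-infinite homology through the category generated by semimodules induced from
finite dimensional comodules (Theorem \ref{tor}).

We then ask how small $\B$ can be. If $\cC$ and $\cS$ are nonpositively graded and
$\cC_0$ is cosemisimple, then under natural bounds on $X$ and $Y$ the category
generated by Verma modules is enough (Theorem \ref{graded}). For finite dimensional
algebras this gives the theorem of \cite{BP} without the subalgebra $B$.
In general finite dimensional modules are not enough, and Theorem \ref{finite} gives
a necessary and sufficient condition for them to suffice. For ungraded algebras,
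over any field, the condition is simply that the spaces
$\Ext^{\infty/2+i}(X,Y)$ be finite dimensional.

\medskip

The main tool is Positselski's semimodule-semicontramodule correspondence
\cite{P1}. The factorization argument of Proposition \ref{exact} is a version for
exact categories of an orthogonality statement for homotopy categories which can be
found in the work of Iyama, Kato and Miyachi \cite{IKM}. The use of ind-objects
follows \cite{BP}. For Lie algebras, the duality underlying Theorem \ref{tor} is known
in the language of DG-categories, see \cite{AG}, \cite{R}, \cite{Dh}, and the
equivalence between the two categories of Verma modules is due to Arkhipov
\cite{Ar2} and Soergel \cite{So}.

\medskip

Section \ref{sec-cat} collects general facts on morphisms through a category.
Section \ref{sec-semi} recalls semialgebras and their semi-infinite cohomology.
The general formulas are proved in section \ref{sec-main}, and the graded one in
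section \ref{sec-gr}. Section \ref{sec-fd} deals with finite dimensional algebras,
and section \ref{sec-lie} with affine Lie algebras.

\section{Morphisms through a triangulated category}\label{sec-cat}

\subsection{Generalities}
Categories and functors are linear over a field $k$. We work in a fixed universe,
so that our categories may be treated as small. The word ``cohomological'' is used
for functors of either variance.

Let $F$ be a covariant and $F'$ a contravariant functor from a triangulated
category $\B$ to vector spaces. We write $F\ot_\B F'$ for the set of triples $(Z,f,g)$,
where $Z\in\B$, $f\in F(Z)$ and $g\in F'(Z)$, modulo the equivalence relation
generated by
$$(Z,f,u^*g)\sim(Z',u_*f,g),\qquad u\colon Z\to Z'.$$
It is a vector space, in which a triple with $f=0$ represents zero. Given functors
$\iota\colon\B\to\A$, $\iota'\colon\B\to\A'$ and objects $X\in\A$, $Y\in\A'$, put
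$$\Hom^\B(X,Y)=\Hom_\A(X,\iota(-))\ot_\B\Hom_{\A'}(\iota'(-),Y).$$
This is the space denoted by $Hom_{\A_\B\A'}(X,Y)$ in \cite{BP}.

\begin{Lem}\label{flat}
The space $F\ot_\B F'$ commutes with direct limits in $F'$. If
$F'=\varinjlim\Hom(-,Z_n)$, it equals $\varinjlim F(Z_n)$. If $F$ is
cohomological, it is exact in $F'$. The symmetric statements also hold.
\end{Lem}

\begin{proof}
By definition $F\ot_\B F'$ is the colimit of the spaces $F'(Z)$ over the category
opposite to that of pairs $(Z,f)$. With the Yoneda lemma, this gives the first two
claims. For the third it suffices to see that the category of pairs is cofiltered.
Two pairs $(Z_j,f_j)$ receive morphisms from $(Z_1\oplus Z_2,(f_1,f_2))$. Given two
morphisms $u,v\colon(Z,f)\to(Z',f')$, choose a distinguished triangle
$Z''\to Z\xrightarrow{u-v}Z'$. Then $f$ lifts to $F(Z'')$, and the resulting
morphism of pairs equalizes $u$ and $v$.
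\end{proof}

In particular, if $\iota$ and $\iota'$ are triangulated functors, then
$\Hom^\B(X,Y)$ is cohomological in each argument.

\subsection{Derived categories of exact categories}
Let $\E$ be an idempotent complete exact category. A complex over $\E$ is
\emph{acyclic} if it is spliced from short exact sequences of $\E$. The derived
category $D(\E)$ is the quotient of the homotopy category by the thick subcategory
of acyclic complexes. It contains $D^+(\E)$, $D^-(\E)$ and $D^b(\E)$ as full
triangulated subcategories \cite{Ne}, \cite[\S11]{Ke}. Stupid truncations are
denoted by $\sigma$.

\begin{Prop}\label{exact}
For $J\in D^+(\E)$ and $P\in D^-(\E)$, composition is an isomorphism
$$\Hom^{D^b(\E)}(J,P)\longrightarrow\Hom_{D(\E)}(J,P).$$
\end{Prop}

\begin{proof}
Let $J$ be a bounded below complex, and let $P$ vanish in degrees $>b$. Represent
a morphism by chain maps $J\xleftarrow{s}J'\to P$, where the cone of $s$ is acyclic.
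The second map factors through the quotient complex $\sigma_{\le b}J'$.
In low degrees the cone of $s$ coincides with $J'[1]$. Hence for $n\ll0$ the
differential $J'^{\,n-1}\to J'^{\,n}$ has an admissible image $B^n$, and the subcomplex
$$\cdots\to J'^{\,n-2}\to J'^{\,n-1}\to B^n\to0$$
is acyclic. The quotient of $\sigma_{\le b}J'$ by this subcomplex is a finite complex
over $\E$. So $\sigma_{\le b}J'$ is isomorphic to an object of $D^b(\E)$, and our map
is surjective.

Now let $J\xrightarrow{f}Z\xrightarrow{g}P$ have zero composition, with
$Z\in D^b(\E)$. Choose a distinguished triangle $J\xrightarrow{f}Z\xrightarrow{u}C$.
Then $g=g'u$ for some $g'\colon C\to P$. Since $C\in D^+(\E)$, the first part gives
$g'=g''v$ with $v\colon C\to Z'$ and $Z'\in D^b(\E)$. Therefore
$$(Z,f,g)\sim(Z',vuf,g'')=(Z',0,g''),$$
and the class of $(Z,f,g)$ is zero.
\end{proof}

\section{Semialgebras and modules over them}\label{sec-semi}

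\subsection{The set-up}\label{setup}
Let $\cC$ be a coalgebra over $k$, and write $\oc$ for the cotensor product over
$\cC$. A \emph{semialgebra} $\cS$ is a ring object in the tensor category of
$\cC$-bicomodules. \emph{Our only standing assumption is that $\cS$ is an injective
left and right $\cC$-comodule.}

A left \emph{semimodule} is a left comodule $M$ with an associative unital map
$\cS\oc M\to M$. Right semimodules are defined similarly. Dually, a
\emph{contramodule} is a vector space $P$ with a contraaction $\Hom_k(\cC,P)\to P$,
and a \emph{semicontramodule} is a contramodule with a map
$P\to\Cohom_\cC(\cS,P)$, subject to the dual axioms \cite[0.2--0.3]{P1}.
We denote the three categories by $\lsim$, $\rsim$ and $\sic$.

A complex of comodules is \emph{coacyclic} if it lies in the smallest triangulated
subcategory of the homotopy category which is closed under direct sums and contains
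the total complexes of short exact sequences of complexes. \emph{Contraacyclic}
complexes of contramodules are defined in the same way with products. The
\emph{semiderived category} of semimodules (semicontramodules) is the quotient of
the homotopy category by the complexes which are coacyclic (contraacyclic) over $\cC$.

We use the following results of \cite{P1}.

(P1) The three categories are abelian, and the forgetful functors are exact.
Every semimodule embeds into a $\cC$-injective one. Every semicontramodule is a
quotient of a $\cC$-projective one (\cite[0.3, 1.3.3, 3.3.3]{P1}).

(P2) The functor $\Psi=\Hom_\cS(\cS,-)$ and its left adjoint $\Phi$ are inverse
equivalences between the exact categories of $\cC$-injective left semimodules and
$\cC$-projective semicontramodules. They lift the equivalence between injective
comodules and projective contramodules which takes $\cC\ot_kU$ to $\Hom_k(\cC,U)$
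(\cite[0.3.7, 6.2]{P1}).

We denote this exact category by $\E$, and regard it as a subcategory of both $\lsim$
and $\sic$. A complex over $\E$ is acyclic iff it is contractible over $\cC$.

(P3) The two inclusions identify $D(\E)$ with the semiderived categories of $\lsim$
and $\sic$. Under these identifications the semi-infinite cohomology
$$\Ext^{\infty/2+i}(X,Y)=H^i\operatorname{SemiExt}_\cS(X,Y)$$
becomes $\Hom_{D(\E)}(X,Y[i])$ (\cite[6.3, 6.6]{P1}). Bounded below acyclic complexes
of comodules are coacyclic, and bounded above acyclic complexes of contramodules are
contraacyclic (\cite[2.1, 4.1]{P1}).

(P4) The semi-infinite homology
$$\Tor_{\infty/2+i}(L,M)=H^{-i}\operatorname{SemiTor}^\cS(L,M)$$
is defined on the semiderived categories of right and left semimodules. It is
cohomological and preserves direct sums in each argument. If $J$ is a complex of
injective right comodules, then $\operatorname{SemiTor}^\cS(J\oc\cS,M)=J\oc M$, and
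symmetrically. Finally,
$\Ext^{\infty/2+i}(M,L^*)\cong\Tor_{\infty/2+i}(L,M)^*$
(\cite[2.6--2.7, 4.7]{P1}).

\subsection{Gradings}
Everything applies equally to $\mathbb Z$-graded objects and homogeneous morphisms
(cf.\ \cite[11.1]{P1}). Indeed, graded modules of each kind over $(\cC,\cS)$ are the
same as ungraded ones over the coalgebra $\bigoplus_{a,b}\cC_{a-b}$ and the
semialgebra $\bigoplus_{a,b}\cS_{a-b}$, comultiplied and multiplied as matrices.
We call this grading the \emph{weight}, keeping the word ``degree'' for complexes.
Ungraded objects can be viewed as graded ones concentrated in weight $0$.

\subsection{$\cC$-injective (projective) modules}
By (P1), a bounded below complex of semimodules $X$ has a quasi-isomorphism into a
bounded below complex $J_X$ over $\E$. A bounded below exact complex of injective
comodules is contractible. It follows, by the usual localization argument, that
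$X\mapsto J_X$ is an equivalence. Dually, left resolutions $Y\mapsto P_Y$ give an
equivalence, so that
\begin{equation}\label{equiv}
D^+(\lsim)\cong D^+(\E),\qquad D^-(\sic)\cong D^-(\E).
\end{equation}
Both equivalences take the triangulated subcategory generated by $\E$ to $D^b(\E)$.
We denote this common subcategory by $\Dg$. By (P3),
\begin{equation}\label{ext}
\Ext^{\infty/2+i}(X,Y)=\Hom_{D(\E)}(J_X,P_Y[i]).
\end{equation}

\subsection{The case of a finite dimensional algebra}\label{fd}
Let $N\subset A$ be finite dimensional graded algebras. Assume that $A$ is a
projective left $N$-module and that $S=N^*\ot_NA$ is an injective right $N$-module.
Then $\cS=S$ is a semialgebra over $\cC=N^*$ satisfying our assumption. The algebra
$\Adi=\End_{A^{op}}(S)$ receives a homomorphism from $N$ and is a projective right
$N$-module. One has
$$S\oc M=\Adi\ot_NM,\qquad L\oc S=L\ot_NA,\qquad \Cohom_\cC(S,P)=\Hom_N(A,P).$$
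Thus left semimodules are left $\Adi$-modules, right semimodules are right
$A$-modules, and semicontramodules are left $A$-modules. Moreover
$\Phi=S\ot_A-$ and $\Psi=\Hom_{\Adi}(S,-)$; see \cite[10.2, Appendix B]{P1} and
\cite[\S3]{BP}. The set-up of \cite{BP} is a special case, because their
$\Hom_{K^{op}}(N,K)$ is isomorphic to $N^*$ as a right $N$-module.

We write $A\md$ for the category of finite dimensional graded modules. Let
$\E^f\subset\E$ consist of the finite dimensional objects, and let $\Df\subset\Dg$
be the triangulated subcategory they generate. Since $D^b(A\md)$ and $D^b(\Adi\md)$
are full subcategories of the derived categories of all modules, $\Df$ is the
category $\B$ of \cite{BP}.

Put $G=\Hom_N(\Adi,-)$. For $M\in\E$ the $\Adi$-module $GM$ is injective, and hence
lies in $\E$. The standard resolution $0\to M\to GM\to G^2M\to\cdots$ has a
functorial $N$-linear contracting homotopy. View $P=P_Y$ as a complex of
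$\Adi$-modules, apply this resolution to it, and form the total complex $\tilde I$ with
$$\tilde I^i=\prod_{p\ge0}G^{p+1}P^{i-p}.$$
It is a complex of injective $\Adi$-modules.

\begin{Lem}\label{cobar}
The map $P\to\tilde I$ is an isomorphism in $D(\E)$. For any bounded below complex
of $\Adi$-modules $X$ we have
$\Ext^{\infty/2+i}(X,Y)=H^i\Hom^\bu_{\Adi}(X,\tilde I)$.
\end{Lem}

\begin{proof}
The functorial homotopy contracts the cone of $P\to\tilde I$ over $N$. Let $M$ be an
$N$-contractible complex of $\Adi$-modules. Then $\Hom^\bu_{\Adi}(M,\tilde I)$ is the
limit of a tower of surjections whose kernels are shifts of the acyclic complexes
$\Hom^\bu_N(M,G^pP)$, so it is acyclic. Hence morphisms into $\tilde I$ in $D(\E)$ are
homotopy classes of chain maps. Finally, $J_X$ may be replaced by $X$, since any
chain map from a bounded below acyclic complex to a complex of injective modules is
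null-homotopic.
\end{proof}

By adjunction,
$\Hom^\bu_{\Adi}(X,\tilde I)=\Hom^\bu_{\Adi}(\operatorname{Bar}(\Adi,N,X),P)$.
With a concave resolution $P$, this is a complex of the kind used in
\cite[Definition 1]{BP}. So our $\Ext^{\infty/2}$ agrees with theirs whenever the
latter is defined.

\section{Main result}\label{sec-main}

\subsection{Semi-infinite cohomology}

\begin{Thm}\label{main}
Let $\cS$ be a semialgebra over a coalgebra $\cC$, injective as a left and as a right
$\cC$-comodule. For all $X\in D^+(\lsim)$ and $Y\in D^-(\sic)$ there is a natural
isomorphism
$$\Hom^{\Dg}(X,Y[i])\cong\Ext^{\infty/2+i}(X,Y).$$
\end{Thm}

\begin{proof}
By \eqref{equiv} the left hand side is $\Hom^{D^b(\E)}(J_X,P_Y[i])$. Proposition
\ref{exact} identifies it with $\Hom_{D(\E)}(J_X,P_Y[i])$, which is the right hand side
by \eqref{ext}.
\end{proof}

\begin{Rem}
The boundedness conditions are needed for any description in terms of ordinary
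derived categories. Let $A=N=k[x]/(x^2)$, and let $T$ be the doubly infinite complex
$\cdots\xrightarrow{x}N\xrightarrow{x}N\xrightarrow{x}\cdots$. The acyclic complexes
$$X=(\cdots\to N\to N\to k\to0),\qquad Y=(0\to k\to N\to N\to\cdots)$$
are isomorphic, in the respective semiderived categories, to shifts of $T$. Hence
$\Ext^{\infty/2+i}(X,k)$ and $\Ext^{\infty/2+i}(k,Y)$ are nonzero for all $i$.
\end{Rem}

\subsection{Semi-infinite homology}
Let $\R\subset D^b(\lsim)$ and $\R'\subset D^b(\rsim)$ be the thick subcategories
generated by the objects $\cS\oc V$ and $V^*\oc\cS$ respectively, where $V$ runs over
finite dimensional left comodules.

\begin{Thm}\label{tor}
There is an anti-equivalence $Z\mapsto Z^\vee$ from $\R'$ to $\R$ which takes
$V^*\oc\cS$ to $\cS\oc V$. Use it to embed $\R$ into $D^+(\rsim)^{op}$. Then for
$L\in D^+(\rsim)$ and $M\in D^+(\lsim)$ there is a natural isomorphism
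$$\Hom^{\R}(L,M[-i])\cong\Tor_{\infty/2+i}(L,M).$$
\end{Thm}

\begin{proof}
Let $\T$ and $\T'$ be the semiderived categories of left and right semimodules. They
contain the categories $D^+$ as full subcategories, by \eqref{equiv} and (P3). Put
$t=\Tor_{\infty/2+0}$.

Let $D^{co}(\cC)$ be the homotopy category of comodules modulo coacyclic complexes.
It is equivalent to the homotopy category of injective comodules, and is compactly
generated by the finite dimensional ones \cite[4.4, 5.5]{P2}. The forgetful functor
$\T\to D^{co}(\cC)$ preserves direct sums and reflects zero objects. The functor
$\cS\oc-$ is exact and preserves direct sums, so it descends to a left adjoint of the
forgetful functor. Thus the objects $\cS\oc V$ are compact generators of $\T$.
Bounded derived categories of abelian categories are idempotent complete \cite{BS},
so $\R$ is the category of compact objects of $\T$. The same holds for $\R'\subset\T'$.

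By (P4), we have
$$t(V^*\oc\cS,M)=H^0\Cotor^\cC(V^*,M)=\Hom_{D^{co}(\cC)}(V,M)=\Hom_\T(\cS\oc V,M).$$
Symmetrically, $t(L,\cS\oc V)=\Hom_{\T'}(V^*\oc\cS,L)$. The two isomorphisms have
the same universal element in $t(V^*\oc\cS,\cS\oc V)$, namely the image of
$\mathrm{id}_V\in V^*\oc V$ under the unit map $V^*\oc V\to V^*\oc\cS\oc V$.

It follows that $t(Z,-)$ preserves products for all $Z\in\R'$. On a compactly generated
category, every covariant cohomological functor which preserves products is
representable \cite[Theorem B]{K1}. So $t(Z,-)=\Hom_\T(Z^\vee,-)$, and $Z^\vee\in\R$
because $t(Z,-)$ preserves direct sums. The universal element of $t(Z,Z^\vee)$ defines
a natural map
$$\theta\colon\Hom_{\T'}(Z,L)\to t(L,Z^\vee),\qquad L\in\T'.$$
We have seen that $\theta$ is bijective when $Z$ is a shift of $V^*\oc\cS$.

The target of $\theta$ is cohomological in $Z$. Indeed, let $Z_1\to Z_2\to Z_3$ be a
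distinguished triangle. The sequence $t(Z_1,-)\to t(Z_2,-)\to t(Z_3,-)$ is exact, so
$Z_2^\vee\to Z_1^\vee$ is a weak cokernel of $Z_3^\vee\to Z_2^\vee$. The map from
$Z_2^\vee$ to the cone of the latter morphism therefore factors through $Z_1^\vee$.
Hence every cohomological functor is exact on $Z_3^\vee\to Z_2^\vee\to Z_1^\vee$.

Consequently $\theta$ is bijective for all $Z\in\R'$. For $L\in\R'$ this says that
$Z\mapsto Z^\vee$ is fully faithful. The same statement with left and right exchanged
says that each functor $\Hom_\T(Z_0,-)$, $Z_0\in\R$, has the form $t(Z,-)$ with
$Z\in\R'$. This is essential surjectivity.

It remains to show that the natural map
$$\Hom^\R(L,M)=t(-,M)\ot_{\R'}\Hom_{\T'}(-,L)\longrightarrow t(L,M)$$
is bijective. By Lemma \ref{flat} and (P4), both sides are cohomological functors of
$L\in\T'$ which preserve direct sums. The map is bijective for $L\in\R'$, and hence for
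all $L$.
\end{proof}

For a finite dimensional algebra, duality of vector spaces identifies $\R'^{\,op}$ with
the thick subcategory of $D^b(A\md)$ generated by the modules coinduced from $N$.
Together with (P4), this gives a description which needs only finite dimensional
modules and no hypothesis on the grading.

\begin{Cor}
In the set-up of \ref{fd}, for $X\in D^b(\Adi\md)$ and $Y\in D^b(A\md)$ we have
$\Ext^{\infty/2+i}(X,Y)\cong\Hom^\R(Y,X[-i])^*$. \qed
\end{Cor}

\section{The graded case}\label{sec-gr}

In this section $\cC$ and $\cS$ are graded and vanish in positive weights.

\subsection{The weight filtration}
For a left comodule $M$, let $W_mM$ be the largest subcomodule with weights $\le m$.
A comodule is the union of its finite dimensional subcomodules, so
$M=\bigcup_mW_mM$. If $M$ is a semimodule, then $W_mM$ is a subsemimodule, because
$\cS\oc W_mM$ has weights $\le m$.

\begin{Lem}\label{weight}
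a) For $E\in\E$ both $W_mE$ and $E/W_mE$ lie in $\E$, and $W_m(E/W_mE)=0$. The functor
$W_m$ is exact on $\E$, so it acts on $D(\E)$.

b) If $X$ is a bounded below complex of semimodules with weights $\le m$, then
$W_mJ_X\to J_X$ is an isomorphism in $D(\E)$. If $Y$ is a bounded above complex of
semicontramodules with weights $>m$, then $W_mP_Y=0$ in $D(\E)$.

c) If $W_mJ\to J$ is an isomorphism in $D(\E)$, then
$\Hom(J,W_nP)\to\Hom(J,P)$ is bijective for all $P\in D(\E)$ and $n\ge m$.
\end{Lem}

\begin{proof}
a) The coaction does not decrease weights, so a simple comodule $V$ is concentrated in
one weight $n$. Its injective hull embeds into $\cC\ot_kV$ and has weights $\le n$. Thus
$W_m$ preserves this hull if $n\le m$ and kills it if $n>m$. An injective comodule is
a direct sum of such hulls, and exact sequences in $\E$ split over $\cC$.

b) Both claims depend only on the homotopy types of the underlying complexes of
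comodules. So we may replace $J_X$ by any injective resolution of $X$ over $\cC$. The
cobar resolution has weights $\le m$. Similarly we may replace $P_Y$ by the bar
resolution of $Y$ over $\cC$. Its terms are of the form $\Hom_k(\cC,U)$, where $U$ has
weights $>m$. They correspond to the comodules $\cC\ot_kU$, which $W_m$ kills.

c) The map $W_nJ\to J$ is also an isomorphism. By naturality, its composition with any
morphism $J\to(P/W_nP)[j]$ factors through $W_n(P/W_nP)[j]=0$. So all such morphisms
vanish.
\end{proof}

\subsection{Verma modules}
Suppose that $\cC_0$ is cosemisimple. Call $E\in\E$ a \emph{Verma module of weight $n$}
if it is isomorphic, as a comodule, to $\cC\oc_{\cC_0}U$ for a $\cC_0$-comodule $U$
placed in weight $n$. Then $U=E_n$, and $\cC\oc_{\cC_0}U$ is the injective hull of $U$.
Hence $W_nE/W_{n-1}E$ is a Verma module of weight $n$ for every $E\in\E$.
Let $\V\subset\Dg$ be the triangulated subcategory generated by all Verma modules, and
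$\V^f$ the one generated by those with $\dim U<\infty$.

\begin{Thm}\label{graded}
Assume that $\cC$ and $\cS$ vanish in positive weights and that $\cC_0$ is cosemisimple.
Let $X$ be a bounded below complex of semimodules whose weights are bounded above, and
$Y$ a finite complex of semicontramodules whose weights are bounded below. Then
$$\Hom^\V(X,Y[i])\cong\Ext^{\infty/2+i}(X,Y).$$
If $\cC$ and $Y$ have finite dimensional weight spaces, then $\V$ can be replaced by
$\V^f$.
\end{Thm}

The proof rests on the next Lemma.

\begin{Lem}\label{verma}
For every $n$ the object $W_nP_Y$ lies in $\V$. Under the finiteness assumption of the
Theorem it lies in $\V^f$.
\end{Lem}

\begin{proof}
We may assume that $Y$ is a single semicontramodule, with weights $\ge a$. Then
$W_{a-1}P_Y=0$ by Lemma \ref{weight}(b). So it suffices to treat the complex
$M=W_nP_Y/W_{n-1}P_Y$ of Verma modules of weight $n$.

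By adjunction, every comodule map between Verma modules of weight $n$ is obtained by
applying $\cC\oc_{\cC_0}-$ to a map in the semisimple category of $\cC_0$-comodules.
The kernels, images and cokernels of morphisms between Verma modules of weight $n$ are
therefore again such modules, and $M$ has canonical truncations over $\E$. Its
cohomology objects are Verma modules with top weight spaces $H^j(M_n)$. We must show
that $H^j(M_n)$ vanishes for almost all $j$, and is finite dimensional under the
finiteness assumption.

For this we may replace $P_Y$ by any projective resolution of $Y$ over $\cC$. All
$\cC_0$-contramodules are projective \cite[A.2]{P1}. So the induced contramodule
$Q^0=\Cohom_{\cC_0}(\cC,Y)$ is projective over $\cC$, and is a direct summand of
$\Hom_k(\cC,Y)$. It has weights $\ge a$, and the surjection $Q^0\to Y$ is bijective in
weight $a$. Its kernel $Y^{(1)}$ thus has weights $\ge a+1$. Iterating, we get a
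resolution in which $Q^{-j}$ is a direct summand of $\Hom_k(\cC,Y^{(j)})$, where
$Y^{(0)}=Y$ and $Y^{(j)}$ has weights $\ge a+j$. Under the finiteness assumption all the
$Y^{(j)}$ have finite dimensional weight spaces.

For this resolution $M_n^{-j}$ is a direct summand of $\cC_0\ot_kY^{(j)}_n$. This space
vanishes for $j>n-a$, and is finite dimensional when required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Let $\B$ be $\V$ or $\V^f$, as appropriate. Every $Z\in\B$ satisfies $W_nZ\cong Z$ for
large $n$. By Lemmas \ref{weight}(c) and \ref{verma}, the functor $\Hom(-,P_Y[i])$ on
$\B$ is the direct limit of the representable functors $\Hom(-,W_nP_Y[i])$. Lemma
\ref{flat} gives
$$\Hom^\B(X,Y[i])=\varinjlim_n\Hom_{D(\E)}(J_X,W_nP_Y[i]).$$
By Lemma \ref{weight}(b,c) this limit is $\Hom_{D(\E)}(J_X,P_Y[i])$, and \eqref{ext}
finishes the proof.
\end{proof}

\begin{Cor}\label{noB}
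In the set-up of \ref{fd}, suppose that $N=N_{\ge0}$, that $A=N\cdot A_{\le0}$, and that
$N_0$ is semisimple. Then for $X\in D^b(\Adi\md)$ and $Y\in D^b(A\md)$ we have
$$\Hom^{\Df}(X,Y[i])\cong\Ext^{\infty/2+i}(X,Y).$$
\end{Cor}

\begin{proof}
The weights of $N^*$ and $S$ are nonpositive. The generators of $\V^f$ are finite
dimensional, and the weight filtration shows that $\E^f\subset\V^f$. Hence $\V^f=\Df$.
\end{proof}

\begin{Ex}
Corollary \ref{noB} contains \cite[Theorem 1]{BP}, and it applies to algebras without a
complementary subalgebra $B$. Let $N=k[u]/(u^2)$ and $A=N[v,w]/(v^2-uw,\,w^2)$, where
$u,v,w$ have weights $1,-1,-3$. The algebra $A$ is free over $N$ with basis
$1,v,w,vw$, so the hypotheses hold. A graded subalgebra $B$ with $N\ot_kB\cong A$
would map isomorphically to $A/uA$. It would contain $A_{-1}=kv$, and hence the
nonzero element $v^2\in uA$, which is impossible.
\end{Ex}

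\section{Finite dimensional algebras}\label{sec-fd}

We return to the set-up of \ref{fd}, with an arbitrary grading. In this section
$X\in D^b(\Adi\md)$ and $Y\in D^b(A\md)$. Composition in $D(\E)$ gives a map
$$c\colon\Hom^{\Df}(X,Y[i])\longrightarrow\Ext^{\infty/2+i}(X,Y).$$

\begin{Thm}\label{finite}
Consider the following conditions.

a) The map $c$ is an isomorphism for all $X$, $Y$ and $i$.

b) Every homomorphism from an $N$-projective $A$-module to a finite dimensional
$A$-module factors through a direct limit of finite dimensional $N$-projective
$A$-modules.

c) All the spaces $\Ext^{\infty/2+i}(X,Y)$ are finite dimensional.

Then {\rm (a)} is equivalent to {\rm (b)} and implies {\rm (c)}. If $N=N_{\ge0}$ and
$A=N\cdot A_{\le0}$, in particular if $A$ is ungraded, then all three conditions are
equivalent.
\end{Thm}

Example \ref{ex2} below shows that (c) does not imply (a) for general gradings.

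\subsection{A representing complex}
Let $Y$ be a single module. Take $P=P_Y$ in degrees $\le0$, with finite dimensional
terms. Any complex of injective modules is the direct sum of a contractible complex and
one in which the cocycles are essential in each term \cite[Appendix B]{K2}. Let $I$
be this second summand of $\tilde I$. For a simple $\Adi$-module $L$ the complex
$\Hom(L,I)$ has zero differential, so Lemma \ref{cobar} gives
\begin{equation}\label{socle}
\Hom_{\Adi}(L,I^i)=\Ext^{\infty/2+i}(L,Y).
\end{equation}
The cone of $P\to I$ is acyclic over $\E$ and coincides with $I$ in degrees $\ge0$. Hence
$E=\ker(I^0\to I^1)$ lies in $\E$, and $I^0\to I^1\to\cdots$ is an injective resolution
of $E$. For any $E'\in\E$, Lemma \ref{cobar} and \eqref{equiv} give
\begin{equation}\label{cover}
\Hom_A(\Psi E',Y)=\Hom_{\Adi}(E',E)\big/\,d\circ\Hom_{\Adi}(E',I^{-1}).
\end{equation}
Let $\pi\colon\Psi E\to Y$ correspond to $\mathrm{id}_E$. By \eqref{cover}, every
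homomorphism from an object of $\E$ to $Y$ factors through $\pi$. If $\pi$ itself factors
through some $E'\in\E$, then $\mathrm{id}_E$ is the sum of a map factoring through $E'$
and a map factoring through $I^{-1}$. In that case
\begin{equation}\label{summand}
E\text{ is a direct summand of }E'\oplus I^{-1}.
\end{equation}

Let $\varinjlim\E^f\subset\E$ be the class of direct limits of objects of $\E^f$. It is
the same for $A$ and $\Adi$, since $\Phi$ and $\Psi$ preserve direct limits. A module
belongs to it iff every map to it from a finite dimensional module factors through an
object of $\E^f$ (\cite{Le}, \cite[4.1]{CB}). In particular, this class is closed under
direct sums and summands, and contains the injective $\Adi$-modules.

\begin{Prop}\label{criterion}
For a fixed module $Y$, the map $c$ is bijective for all $X$ and $i$ if and only if
$E\in\varinjlim\E^f$.
\end{Prop}

\begin{proof}
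Suppose that $E\in\varinjlim\E^f$, and fix $X$. Consider the finite complexes $M$ of
arbitrary $\Adi$-modules for which the composition map
$$\Hom^{\Df}(X,M[i])\to\Hom_{D(\Adi)}(X,M[i])$$
is bijective for all $i$. Here both arrows are taken in the derived category $D(\Adi)$
of all $\Adi$-modules. By Lemma \ref{flat} these complexes form a triangulated
subcategory, which contains $\E^f$. It also contains $\varinjlim\E^f$, because
$\Hom_{D(\Adi)}(Z,-[i])$ commutes with direct limits of modules for
$Z\in D^b(\Adi\md)$. So it contains the complexes
$$I_n=(I^{-n}\to\cdots\to I^{-1}\to E).$$
Since $\sigma_{\ge-n}I$ is an injective resolution of $I_n$, for every
$Z\in D^b(\Adi\md)$ we have
$$\varinjlim_n\Hom_{D(\Adi)}(Z,I_n[i])=H^i\Hom^\bu(Z,I)=\Ext^{\infty/2+i}(Z,Y).$$
When $Z\in\Df$ the right hand side is $\Hom_{D(A)}(Z,Y[i])$. Applying this formula to all
$Z\in\Df$ and to $Z=X$, we see that $c$ is the direct limit of the above bijections for
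$M=I_n$.

Conversely, assume that $c$ is surjective, and let $f\colon X\to E$ be a map from a finite
dimensional module. Its class in $H^0\Hom^\bu(X,I)$ comes from a pair of arrows $X\to Z$,
$Z\to Y$ with $Z\in\Df$. Represent $Z$ by a bounded above complex $Q$ of finite
dimensional projective $A$-modules. The chain map $Q\to Y$ factors through
$\sigma_{\le0}Q$. As $Q$ is perfect over $N$, the cokernels of its differentials are
$N$-projective in low degrees. So $\sigma_{\le0}Q$ is quasi-isomorphic to a finite complex
over $\E^f$ placed in degrees $\le0$, and we may assume that $Z$ is such a complex.

Choose a bounded below resolution $Z\to Z'$ by finite dimensional injective
$\Adi$-modules. Its cone is acyclic over $\E$ and coincides with $Z'$ in degrees $\ge0$.
Hence $E'=\ker(Z'^{\,0}\to Z'^{\,1})$ lies in $\E^f$. Our two arrows are represented by
chain maps $X\to Z'$ and $Z'\to I$, whose composition is homotopic to $f$. Thus $f$ factors
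through $E'\oplus I^{-1}$, and therefore through an object of $\E^f$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
Both sides of $c$ are cohomological in $X$ and $Y$. So it suffices to check (a) when $Y$ is
a module, and (c) when both $X$ and $Y$ are modules.

(a)$\Leftrightarrow$(b). If $E\in\varinjlim\E^f$, then (b) holds for $Y$, because all the
homomorphisms in question factor through $\pi$. If (b) holds for $Y$, apply it to $\pi$;
then $E\in\varinjlim\E^f$ by \eqref{summand}. Now use Proposition \ref{criterion}.

(a)$\Rightarrow$(c). The complex $\Hom^\bu(X,\tilde I)$ is the product totalization of a
bicomplex of finite dimensional spaces. So it is dual to the direct sum totalization $T$
of the dual bicomplex, and
$$\Ext^{\infty/2+i}(X,Y)=H_i(T)^*.$$
Suppose that $H_i(T)$ is infinite dimensional. We show that $c$ is not surjective. If $k$
is countable, then the source of $c$ is countable and the target is not.

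Let $k$ be uncountable. Choose a countable subfield $k_0$ over which $A$, $N$, $X$, $Y$ and
the resolution $P$ are defined, so that $T=T_0\ot_{k_0}k$. For any intermediate field $k_1$,
the semi-infinite cohomology over $k_1$ is $\Hom_{k_0}(H_i(T_0),k_1)$, and extension of
scalars to $k$ acts on it through the inclusion $k_1\subset k$. Extension of scalars
commutes with $c$, since it is an exact functor between the categories $\E$ which commutes
with $\Phi$.

Consider a pair of arrows $X\to Z$, $Z\to Y[i]$, where $Z$ is a finite complex over $\E^f$.
The complex $Z$ involves finitely many scalars. The two arrows lie in finite dimensional
spaces whose formation commutes with field extensions. So the pair is defined over a
finitely generated extension of $k_0$. Thus every functional $H_i(T_0)\to k$ in the image of
$c$ takes its values in such an extension.

Since $k$ is uncountable, there are $t_1,t_2,\ldots\in k$ with
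$t_{n+1}\notin k_0(t_1,\dots,t_n)$ for all $n$. Choose a functional which takes all the
values $t_n$. Subextensions of a finitely generated field extension are finitely generated,
so this functional is not in the image of $c$.

(c)$\Rightarrow$(a) when $N=N_{\ge0}$ and $A=N\cdot A_{\le0}$. Now Lemma \ref{weight}
applies. Let $Y$ be a module with weights $\ge a$. The spaces \eqref{socle} are finite
dimensional by (c). By Lemma \ref{weight}(b,c) they vanish if all the weights of $L$ are
$<a$. Up to a shift of weights there are finitely many simple modules $L$, and $I^0$ is a
direct sum of their injective hulls. Hence $I^0$ has finite dimensional weight spaces, and
its weights are bounded below. The same is true of $E\subset I^0$. Therefore
$W_mE\in\E^f$ for all $m$, and $E=\bigcup_mW_mE$ lies in $\varinjlim\E^f$. Proposition
\ref{criterion} finishes the proof. \qed

\subsection{Two examples}
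Put $\Lambda=k[x,y]/(x^2,y^2)$.

\begin{Ex}
Let $A=\Lambda$ and $N=k[x]/(x^2)$, without grading. Then $\Adi\cong A$. Resolve $Y=k$ by
copies of $A/yA$ with differential $x$. The relative bar resolution of $X=k$ is homotopy
equivalent to its resolution by copies of $A/xA$ with differential $y$. The space
$\Hom_A(A/xA,A/yA)$ is one dimensional and both differentials act on it by zero. Hence
$$\Ext^{\infty/2+i}(k,k)=\prod_{p,q\ge0,\ p-q=i}k.$$
By Theorem \ref{finite}, over no field can $\Dg$ be replaced by $\Df$ in Theorem \ref{main}.
\end{Ex}

\begin{Ex}\label{ex2}
Give $x$ and $y$ the weights $1$ and $2$. Let $A$ be the algebra of $2\times2$ matrices over
$\Lambda$, with the diagonal subalgebra $N=k[x]/(x^2)\times k[y]/(y^2)$. The algebra $N$ is
self-injective and $A$ is projective over it on both sides, so the assumptions of \ref{fd}
hold. Moreover $N=N_{\ge0}$ and $N_0$ is semisimple. We claim that (c) holds and (a) fails.

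By Morita equivalence, $\E$ is the category of graded $\Lambda$-modules which are free over
both $k[x]/(x^2)$ and $k[y]/(y^2)$. It contains the infinite zigzag module $M_\infty$,
familiar from the theory of Margolis homology. This module has a basis $u_n,v_n$
($n\in\mathbb Z$) of elements of weight $n$, with
$$xu_n=v_{n+1},\qquad yu_n=v_{n+2},\qquad xv_n=yv_n=0.$$
Any $\Lambda$-module is the direct sum of a free module and a module $M$ killed by $xy$. If
such an $M$ lies in $\E$, then $yM\subset\ker x=xM$ and $xM\subset\ker y=yM$. So both $x$ and
$y$ map $M/xM$ isomorphically onto $xM$, which implies that $M$ is a direct sum of copies of
$M_\infty$. In particular $\varinjlim\E^f$ consists of the free modules.

Let $\varepsilon\colon M_\infty\to k$ take $u_0$ to $1$. Any map from $M_\infty$ to a free
module lands in its radical, so $\varepsilon$ does not factor through a free module. Thus (b)
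and (a) fail.

On the other hand, our description of $\E$ shows that every map from an object of $\E$ to $k$
factors through $\varepsilon$. By \eqref{summand}, the module $E$ attached to $Y=k$ is a
direct summand of the sum of $\Phi M_\infty$ and an injective module. Since $\Phi M_\infty$
has finite dimensional weight spaces, the space
$\Ext^{\infty/2+i}(X,k)=\Ext^i_{\Adi}(X,E)$ is finite dimensional for every module $X$ and
every $i\ge1$. By d\'evissage the same holds for any module $Y$ in place of $k$. Finally, an
exact sequence $0\to Y'\to Q\to Y\to0$ with $Q$ finite dimensional and projective gives an
exact sequence
$$\Ext^i_{\Adi}(X,\Phi Q)\to\Ext^{\infty/2+i}(X,Y)\to\Ext^{\infty/2+i+1}(X,Y').$$
Descending induction on $i$ proves (c).
\end{Ex}

\section{Semi-infinite cohomology of affine Lie algebras}\label{sec-lie}

Let $k$ have characteristic zero. Let $\g$ be a Tate Lie algebra, and $\h\subset\g$ a compact
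open pronilpotent subalgebra acting ind-nilpotently on $\g/\h$. The basic examples are
$t\mathfrak a[[t]]\subset\mathfrak a((t))$ for a finite dimensional Lie algebra
$\mathfrak a$, and $t^2k[[t]]\partial_t\subset k((t))\partial_t$. Let $H$ be the prounipotent
group of $\h$ and $\cC=\mathcal O(H)$. Fix a central extension $\varkappa$ of the pair
$(\g,H)$, and let $\varkappa_0$ be the canonical one.

By \cite[Theorem D.3.1]{P1} there is an isomorphism of semialgebras
$$\cS=U_\varkappa(\g)\ot_{U(\h)}\cC\cong\cC\ot_{U(\h)}U_{\varkappa+\varkappa_0}(\g),$$
so the assumption of \ref{setup} holds. Left and right semimodules are the $(\g,H)$-modules
with central charges $\varkappa$ and $-\varkappa-\varkappa_0$ respectively.
Semicontramodules are the $(\g,H)$-contramodules with central charge
$\varkappa+\varkappa_0$. By \cite[D.6.2]{P1}, the standard complexes of semi-infinite forms
compute the functors of \ref{setup}:
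\begin{gather*}
\Ext^{\infty/2+i}(M,P)=H^{\infty/2+i}(\g,\Hom_k(M,P)),\\
\Tor_{\infty/2+i}(L,M)=H_{\infty/2+i}(\g,L\ot_kM).
\end{gather*}
Degrees are normalized by the choice of $\h$. The second functor is the usual BRST
cohomology, indexed homologically. Theorems \ref{main} and \ref{tor} now give the extension
hoped for in \cite{BP}.

\begin{Cor}
For all such modules $L$, $M$ and contramodules $P$ we have
\begin{gather*}
H^{\infty/2+i}(\g,\Hom_k(M,P))\cong\Hom^{\Dg}(M,P[i]),\\
H_{\infty/2+i}(\g,L\ot_kM)\cong\Hom^\R(L,M[-i]).
\end{gather*}
\end{Cor}

Suppose in addition that $\g=\bigoplus_{n\le0}\g_n\oplus\prod_{n>0}\g_n$ is graded with finite
dimensional components, that $\h=\prod_{n>0}\g_n$, and that $\varkappa$ is homogeneous. Then
$\cC_0=k$, the weight spaces of $\cC$ are finite dimensional, and
$\cS\cong U(\g_{\le0})\ot_k\cC$ has nonpositive weights.

A Verma module $E$ of weight $n$ in the sense of section \ref{sec-gr} is cofree over $\cC$ on
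its top weight space $E_n$. So it is the contragredient Verma module coinduced from the
$\g_{\le0}$-module $E_n$. The contramodule $\Psi E$ is free over $U(\bigoplus_{n>0}\g_n)$ on
its lowest weight space, so it is a lowest weight Verma module in the usual sense. Thus $\V^f$
is generated by the Verma modules with finite dimensional extreme weight space. Theorem
\ref{graded} and (P4) yield the following.

\begin{Cor}
Let $M$ and $L$ be graded modules with central charges $\varkappa$ and
$-\varkappa-\varkappa_0$, whose weights are bounded above. Assume that $L$ has finite
dimensional weight spaces, and let $L^*$ be its graded dual. Then $\Hom^{\V^f}(M,L^*[i])$ is
the dual space of the weight zero part of $H_{\infty/2+i}(\g,L\ot_kM)$. \qed
\end{Cor}

\begin{thebibliography}{IKM}

\bibitem[Ar1]{Ar1} S.~Arkhipov, \emph{Semiinfinite cohomology of quantum groups},
Comm. Math. Phys. 188 (1997), 379--405.

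\bibitem[Ar2]{Ar2} S.~Arkhipov, \emph{Semi-infinite cohomology of associative algebras and
bar duality}, Internat. Math. Res. Notices 1997, no.~17, 833--863.

\bibitem[AG]{AG} S.~Arkhipov, D.~Gaitsgory, \emph{Localization and the long intertwining
operator for representations of affine Kac--Moody algebras}, preprint, 2015.

\bibitem[BS]{BS} P.~Balmer, M.~Schlichting, \emph{Idempotent completion of triangulated
categories}, J. Algebra 236 (2001), 819--834.

\bibitem[Be]{Be} R.~Bezrukavnikov, \emph{On semi-infinite cohomology of finite dimensional
algebras}, arXiv:math/0005148.

\bibitem[BP]{BP} R.~Bezrukavnikov, L.~Positselski, \emph{On semi-infinite cohomology of finite
dimensional graded algebras}, Compos. Math. 146 (2010), 480--496; arXiv:0803.3252.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Locally finitely presented additive categories},
Comm. Algebra 22 (1994), 1641--1674.

\bibitem[Dh]{Dh} G.~Dhillon, \emph{Semi-infinite cohomology and the linkage principle for
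$W$-algebras}, arXiv:1905.06477.

\bibitem[F]{F} B.~Feigin, \emph{Semi-infinite homology of Kac--Moody and Virasoro Lie
algebras}, Uspekhi Mat. Nauk 39 (1984), no.~2, 195--196.

\bibitem[IKM]{IKM} O.~Iyama, K.~Kato, J.~Miyachi, \emph{Recollement of homotopy categories and
Cohen--Macaulay modules}, arXiv:0911.0172.

\bibitem[Ke]{Ke} B.~Keller, \emph{Derived categories and their uses}, Handbook of Algebra,
vol.~1, North-Holland, 1996, 671--701.

\bibitem[K1]{K1} H.~Krause, \emph{A Brown representability theorem via coherent functors},
Topology 41 (2002), 853--861.

\bibitem[K2]{K2} H.~Krause, \emph{The stable derived category of a noetherian scheme},
Compos. Math. 141 (2005), 1128--1162.

\bibitem[Le]{Le} H.~Lenzing, \emph{Homological transfer from finitely presented to infinite
modules}, Lecture Notes in Math. 1006, Springer, 1983, 734--761.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The derived category of an exact category},
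J. Algebra 135 (1990), 388--394.

\bibitem[P1]{P1} L.~Positselski, \emph{Homological algebra of semimodules and
semicontramodules}, Monografie Matematyczne 70, Birkh\"auser, 2010; arXiv:0708.3398.

\bibitem[P2]{P2} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no.~996.

\bibitem[R]{R} S.~Raskin, \emph{Homological methods in semi-infinite contexts},
arXiv:2002.01395.

\bibitem[Se]{Se} A.~Sevostyanov, \emph{Semi-infinite cohomology and Hecke algebras},
Adv. Math. 159 (2001), 83--141.

\bibitem[So]{So} W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody
algebras}, Represent. Theory 2 (1998), 432--448.

\bibitem[V]{V} A.~Voronov, \emph{Semi-infinite homological algebra},
Invent. Math. 113 (1993), 103--146.

\end{thebibliography}
\end{document}
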